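\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=2pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\iprod}[2]{\langle #1, #2 \rangle}
\newcommand{\tmax}{\tau_{\max}}

\begin{document}

\title{The Equality Case of Hadwiger's Covering Conjecture\\
for Bodies with a Cubical or Planar Shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K \subset \R^d$ be a convex body that is not an affine cube. We prove that $2^d-1$ smaller positive homothets cover $K$ whenever some hyperplane projection of $K$ is an affine cube. This extends Levi's planar theorem to every dimension. In $\R^3$, we prove that seven homothets suffice whenever some planar section of $K$ is also a projection of $K$. This settles the equality case of Hadwiger's conjecture for bodies with a plane of symmetry. Both bounds are attained. The equality case for arbitrary bodies in $\R^3$ remains open.
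\end{abstract}

\section{Introduction}

For a convex body $K \subset \R^d$ (a compact convex set with interior points), let $c(K)$ be the least number of sets $\lambda K+v$, with $0<\lambda<1$, whose union contains $K$. By Boltyanski~\cite{Bol60}, $c(K)$ is also the least number of directions that illuminate $K$. The conjecture of Hadwiger~\cite{Had57} and of Gohberg and Markus~\cite{GM60} has two parts. The first is the inequality $c(K)\le 2^d$. The second, the \emph{equality case}, says that $c(K)=2^d$ only if $K$ is an \emph{affine cube}, that is, a parallelotope.

\paragraph{Background.}
Levi~\cite{Lev55} proved both parts for $d=2$. Aiger, Har-Peled and \v{Z}u\v{z}i\'c~\cite{AHZ26} recently proved the inequality for $d=3$ by finding a short shadow boundary. They ask whether seven directions suffice for every body in $\R^3$ other than an affine cube. In general dimension, Gorodzha~\cite{Gor26} proved the fractional version of the conjecture, with its equality case, and showed that $c(K)=O(2^d d\log d)$. Livshyts and Tikhomirov~\cite{LT20} showed that $c(K)\le 2^d-1$ for all non-cubes sufficiently close to the cube.

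In $\R^3$, the bound $8$ was known earlier for centrally symmetric bodies (Lassak~\cite{Las84}) and for bodies with a plane of symmetry (Dekster~\cite{Dek00}, following Bezdek's work on polytopes~\cite{Bez91}). The equality case is known for convex hulls of two planar sets (Wu, Zhang and He~\cite{WZH22}) and for bodies with five pairwise antipodal points (Wu~\cite{Wu26}). Wu's paper is the closest to ours. Its Lemma~3.1 treats bodies in $\R^3$ that project onto a parallelogram with a nondegenerate fiber over some vertex. Its Lemma~3.2 and Proposition~4.1 treat further parallelogram projections under antipodality assumptions.

\paragraph{Our results.}
We do not answer the question of~\cite{AHZ26} in full. We prove the conjecture, equality case included, for three classes of bodies. The first class exists in every dimension.

\begin{theorem}[Cubical shadow]\label{thm:cube}
Let $d\ge2$, and let $K\subset\R^d$ be a convex body. Suppose that some linear map $\R^d\to\R^{d-1}$ takes $K$ onto a $(d-1)$-dimensional affine cube. Then either $K$ is an affine cube, or $c(K)\le 2^d-1$.
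\end{theorem}

Every planar body projects onto a segment, so the case $d=2$ is Levi's theorem.

Say that $K\subset\R^3$ has a \emph{planar shadow} if there are affine coordinates and a planar convex body $D$ such that
\begin{equation}\label{eq:flat}
D\times\{0\}\subseteq K\subseteq D\times\R .
\end{equation}
The parts of $K$ above and below the plane are unrelated, and $\partial K$ may contain vertical segments. Every body that is invariant under an affine reflection in a plane has a planar shadow.

\begin{theorem}[Planar shadow]\label{thm:flat}
Let $K\subset\R^3$ be a convex body with a planar shadow; for instance, let $K$ have a plane of symmetry. Then either $K$ is an affine cube, or $c(K)\le7$.
\end{theorem}

Both theorems are sharp. The convex hull of $\{0,1\}^d\setminus\{(1,\dots,1)\}$ projects onto $[0,1]^{d-1}$ and has a hyperplane of symmetry. Any two of its $2^d-1$ vertices lie on opposite supporting hyperplanes, so each vertex needs its own direction.

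The third result is a short consequence of~\cite{AHZ26}.

\begin{theorem}[Small polytopes]\label{thm:small}
Let $K\subset\R^3$ be a polytope with at most twelve vertices. Then either $K$ is an affine cube, or $c(K)\le 7$.
\end{theorem}

\paragraph{Proof overview.}
We view $K$ as a union of vertical fibers over its projection $D$. Nearly vertical directions illuminate the ends of all nondegenerate fibers, and their cost is determined by $D$ (Lemma~\ref{lem:steep}). The fibers that are single points need a third family of directions. This gives about $3c(D)$ directions, and the task is to make the three families share their work.

When $D$ is a cube, we put the steep upward directions at its even vertices and the steep downward ones at its odd vertices. One more direction per vertex brings the total to $2^d$. To save a direction, we aim some of these last directions at the top of a longest vertical chord. If this fails, the obstruction is a pair of parallel supporting hyperplanes (Lemma~\ref{lem:apex}). We then either exchange two steep directions for one, or find that $K$ is an affine cube.

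For a planar shadow, we aim for the count $3+2+2$. Three nearly horizontal directions illuminate the degenerate fibers, together with the upper half of one more fiber and the lower half of one more fiber. These two fibers are chosen so that only two steep directions are needed on each side.

Steep directions over a square appear in~\cite[Lemma~2.1]{Wu26}, and directions aimed at an apex appear in~\cite[Proposition~4.1]{Wu26}. Lemmas~\ref{lem:steep} and~\ref{lem:apex} extend these two devices.

\paragraph{AI disclosure.}
This paper and its proofs were produced by an AI system. They have not been refereed or formally verified.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts on illumination and fibers. Sections~\ref{sec:cube}, \ref{sec:flat} and~\ref{sec:small} prove the three theorems in order. Section~\ref{sec:concl} describes what is left open.

\section{Preliminaries and steep directions}\label{sec:prelim}

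\begin{definition}
Let $K$ be a convex body and $X\in K$. A nonzero vector $u$ \emph{illuminates} $X$ if $X+tu\in\interior(K)$ for some $t>0$. In particular, every direction illuminates every interior point. The \emph{normal cone} at $X$ is
\[
N(X)=\{\,n \mid \iprod{n}{Y-X}\le0 \text{ for all } Y\in K\,\}.
\]
A nondegenerate segment in $K$ is a \emph{longest chord} if $K$ contains no longer segment parallel to it.
\end{definition}

\begin{fact}\label{fact:basic}
Let $K$ be a convex body.
\begin{enumerate}
\item A direction $u$ illuminates $X$ if and only if $\iprod{n}{u}<0$ for all nonzero $n\in N(X)$. The points illuminated by $u$ form a relatively open subset of $K$. A nonempty sum of nonzero vectors of $N(X)$ is nonzero.
\item If $X$ is a convex combination of points of $K$ in which $Y$ has positive weight, then $N(X)\subseteq N(Y)$. Hence a direction that illuminates $Y$ also illuminates $X$.
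\item A compact set $E\subseteq K$ is illuminated by a single direction, unless some finite nonempty family of nonzero normals at points of $E$ has sum zero.
\item A point or segment in $K$ is illuminated by a single direction, unless it is a longest chord. If $[X,Y]$ is a longest chord, then some nonconstant affine function attains its minimum on $K$ at $X$ and its maximum at $Y$.
\item If $E\subseteq\partial K$, $E+u\subseteq K$, and $w$ illuminates $E$, then $u+\varepsilon w$ illuminates $E$ for every $\varepsilon>0$.
\end{enumerate}
\end{fact}

These facts are standard. For~(iii), separate the origin from the convex hull of the compact set of unit normals at points of $E$. For~(iv), a segment that is not a longest chord has a translate in $\interior(K)$, while a longest chord satisfies $Y-X\in\partial(K-K)$.

\begin{definition}
Let $K\subset\R^{d-1}\times\R$ be a convex body, and let $D$ be its projection to $\R^{d-1}$. The \emph{fiber} over $x\in D$ is the segment $\{x\}\times[b(x),a(x)]$ in which the vertical line through $x$ meets $K$. Its ends $(x,b(x))$ and $(x,a(x))$ are the \emph{floor} and \emph{roof} points over $x$. Put $\tau=a-b$ and $\tmax=\max_D\tau$. The point $x$ and its fiber are \emph{pinched} if $\tau(x)=0$, and \emph{full} if $\tau(x)=\tmax$.
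\end{definition}

The functions $a$, $-b$ and $\tau$ are concave. They are continuous if $D$ is a polytope~\cite[Theorem~10.2]{Roc70}, but not in general. By Fact~\ref{fact:basic}(iv), a fiber that is not full is illuminated by one direction.

\begin{observation}\label{obs:pinched}
If a relative interior point of a face $F$ of $D$ is pinched, then all of $F$ is pinched, because $\tau$ is concave and nonnegative. The function $a=b$ is then both concave and convex on $F$, so it is affine on $F$.
\end{observation}

For $R\subseteq D$, let $c_D(R)$ be the least number of directions in $\R^{d-1}$ that illuminate $R$ in the body $D$.

\begin{lemma}[Steep directions]\label{lem:steep}
Suppose that a finite set $H$ of directions illuminates a compact set $R\subseteq D$ in $D$. For all large $M$, the directions $(h,-M)$ with $h\in H$ illuminate every point of $K$ over $R$ that is not a floor point. Likewise, the directions $(h,M)$ illuminate every point over $R$ that is not a roof point.
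\end{lemma}

\begin{proof}
Let $X\in K$ lie over $x\in R$. Choose $h\in H$ and $t>0$ with $x+th\in\interior(D)$. There is an interior point of $K$ over $x+th$, so some direction $(h,\zeta)$ illuminates $X$. The part of $K$ over $R$ is compact, so finitely many such directions illuminate all of it. Let $M$ exceed the absolute values of their last coordinates.

If $X$ is not a floor point, then every $n\in N(X)$ has nonnegative last coordinate. Hence replacing $\zeta$ by $-M$ preserves the inequalities $\iprod{n}{(h,\zeta)}<0$. The second claim is symmetric.
\end{proof}

\begin{corollary}\label{cor:count}
Let $U$ be a finite set of directions that illuminates all pinched fibers. Let $R^+$ be the closure of the set of $x\in D$ whose roof point is not illuminated by $U$, and define $R^-$ in the same way for floor points. Then
\[
c(K)\le |U|+c_D(R^+)+c_D(R^-).
\]
\end{corollary}

\begin{proof}
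A roof point missed by $U$ is not a floor point, and vice versa. So Lemma~\ref{lem:steep}, applied to $R^+$ and to $R^-$, illuminates all remaining roof and floor points. Fact~\ref{fact:basic}(ii) takes care of the rest of $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cube}}\label{sec:cube}

Throughout this section, $D=Q=[0,1]^{d-1}$. Two vertices of $Q$ are \emph{neighbors} if they span an edge. For pinched vertices $v,w,p$, the capital letters $V,W,P$ denote the unique points of $K$ over them.

\subsection{The parity scheme}

\begin{lemma}\label{lem:scheme}
Let $S^-$ and $S^+$ be sets of vertices of $Q$. Suppose that a finite set $U$ of directions illuminates the fibers over all pinched vertices, the floor over every face of $Q$ disjoint from $S^-$, and the roof over every face disjoint from $S^+$. Then $c(K)\le|U|+|S^-|+|S^+|$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:pinched} and Fact~\ref{fact:basic}(ii), the set $U$ illuminates all pinched fibers. Since $b$ is continuous, the set of $x$ whose floor point is missed by $U$ is closed, so it equals $R^-$. Each such $x$ lies in the relative interior of a face that contains some $v\in S^-$. The direction from $v$ to the center of $Q$ illuminates $x$ in $Q$. Thus $c_D(R^-)\le|S^-|$, and similarly $c_D(R^+)\le|S^+|$. Apply Corollary~\ref{cor:count}.
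\end{proof}

The graph of $Q$ is bipartite. We call its two classes \emph{even} and \emph{odd}, and we are free to interchange these names. In the \emph{parity scheme}, $S^-$ is the even class and $S^+$ is the odd class. The set $U$ has one direction $u_w$ for each vertex $w$. This direction illuminates the roof point over $w$ if $w$ is even, and the floor point over $w$ if $w$ is odd. Every face of positive dimension meets both classes, so Lemma~\ref{lem:scheme} gives
\begin{equation}\label{eq:ineq}
c(K)\le 2^{d-1}+2^{d-2}+2^{d-2}=2^d .
\end{equation}

\begin{definition}
A vertex $v$ of $Q$ is \emph{removable} if some direction $u_v$ illuminates the fiber over $v$ and, for each pinched neighbor $w$, there is a direction $u_w$ such that $u_v$ and $u_w$ together illuminate the floor over $[v,w]$.
\end{definition}

\begin{lemma}\label{lem:removable}
If some vertex is removable, then $c(K)\le2^d-1$.
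\end{lemma}

\begin{proof}
Let $v$ be removable, and let $w$ be a neighbor that is not pinched. The direction $u_v$ illuminates the floor over an initial part of $[v,w]$. The rest of the edge lies in a segment $[x,w]$ with $x\ne v$. No point of this segment is pinched, and the direction from $w$ to the center of $Q$ illuminates it in $Q$. By Lemma~\ref{lem:steep}, one direction $u_w$ illuminates the floor over $[x,w]$.

So the directions attached to $v$ and its neighbors illuminate the floor over every edge at $v$. Call $v$ even, use these directions in the parity scheme, and delete $v$ from $S^-$. A face of dimension at least two has at least two even vertices. Hence the only new faces disjoint from $S^-$ are $v$ and the edges at $v$, and Lemma~\ref{lem:scheme} applies.
\end{proof}

\subsection{Aiming at a longest chord}

Fix a full fiber, with floor point $A^-$ and roof point $A^+$, and put $e=\frac12(A^+-A^-)$. A \emph{height} is an affine function $z$ on $\R^d$ with $z(A^\pm)=\pm1$ and $|z|\le1$ on $K$. Heights exist by Fact~\ref{fact:basic}(iv). Any height can serve as the last coordinate, and this change of coordinates preserves fibers, floors and roofs.

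\begin{lemma}[Apex lemma]\label{lem:apex}
Let $W\in\partial K$, and consider the points $X\in K$ of the form
\[
X=sW+(1-s)Y-\sigma e,\qquad Y\in K,\quad 0<s\le1,\quad \sigma\ge0 .
\]
\begin{enumerate}
\item For each $\theta\in(0,1)$, one direction illuminates all such points with $\sigma\le2\theta s$.
\item If no height equals $1$ at $W$, then one direction illuminates all such points with $s\ge\frac12$ and $\sigma\le2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts rest on the identity
\begin{equation}\label{eq:apex}
X+t(A^+-W)=(s-t)W+(1-s)Y+\Bigl(t-\frac\sigma2\Bigr)A^++\frac\sigma2A^- ,
\end{equation}
whose right side is a convex combination when $\sigma/2\le t\le s$.

(i) Let $A_\theta^\pm\in\interior(K)$ be the images of $A^\pm$ under the homothety of ratio $\theta$ centered at an interior point of $K$. Then~\eqref{eq:apex} holds with $A^\pm_\theta$ in place of $A^\pm$ and $\sigma/\theta$ in place of $\sigma$. At $t=s$, the two interior points have total weight $s>0$. So $A_\theta^+-W$ illuminates $X$.

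(ii) The set in question is compact. If the claim fails, then by Fact~\ref{fact:basic}(iii) there are points $X_j$ of this set, with parameters $s_j$ and $\sigma_j$, and nonzero normals $n_j\in N(X_j)$ with $\sum_j n_j=0$. Put $u=A^+-W$. By~\eqref{eq:apex} we have $X_j+s_ju\in K$, so $\iprod{n_j}{u}\le0$. These numbers sum to zero, so all of them vanish. Hence $n_j$ is a normal at $X_j+tu$ for every $t\in[\sigma_j/2,s_j]$.

If $\sigma_j<2s_j$, take $t$ strictly inside this interval. Then~\eqref{eq:apex} and Fact~\ref{fact:basic}(ii) give $n_j\in N(W)\cap N(A^+)$. If $\sigma_j=2s_j$, they give $n_j\in N(A^-)$. Let $n$ be the sum of the normals of the first kind. Then $n\in N(W)\cap N(A^+)$ and $-n\in N(A^-)$. At least one of the two kinds occurs, so $n\ne0$ by Fact~\ref{fact:basic}(i). After normalization, $\iprod{n}{\cdot}$ is a height equal to $1$ at $W$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:middle}
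Suppose that there is a pinched vertex, and that $|z(W)|<1$ for every height $z$ and every pinched vertex $w$. Then $c(K)\le2^d-1$.
\end{lemma}

\begin{proof}
Fix a height $z$, and choose a pinched vertex $v$ that maximizes $|z(V)|$. Turning $K$ upside down if necessary, assume that $z(V)\le0$. Then $z(V)+z(W)\le0$ for every pinched vertex $w$. For $v$ and for each of its pinched neighbors, take the direction given by Lemma~\ref{lem:apex}(ii).

Let $w$ be a pinched neighbor. The floor point over $(1-s)v+sw$ is $X=(1-s)V+sW-\sigma e$ for some $\sigma\ge0$. Since $z(X)\ge-1$, we have
\[
\sigma\le(1-s)(1+z(V))+s(1+z(W))\le 2\max(s,1-s).
\]
So $u_w$ illuminates $X$ if $s\ge\frac12$, and $u_v$ illuminates $X$ if $s\le\frac12$. Thus $v$ is removable.
\end{proof}

\subsection{High and low vertices}\label{sec:highlow}

Fix a height $z$ and use it as the last coordinate, so that $e$ is the last basis vector. A pinched vertex $w$ is \emph{high} if $z(W)=1$, and \emph{low} if $z(W)=-1$. Both lemmas of this subsection also apply to $K$ turned upside down.

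\begin{lemma}\label{lem:two}
If a high vertex has two low neighbors, then $c(K)\le2^d-1$.
\end{lemma}

\begin{proof}
Let $p$ be high, with low neighbors $v_1$ and $v_2$, which we call even. In the parity scheme, delete $v_1$ and $v_2$ from $S^-$ and insert $p$. The only square of $Q$ that contains both $v_1$ and $v_2$ also contains $p$. So the new faces disjoint from $S^-$ are the vertices $v_i$ and the edges $[v_i,w]$ with $w\ne p$.

Keep the directions $u_w$ of the parity scheme for $w\ne v_1,v_2$, and fix $v\in\{v_1,v_2\}$. Let $E$ consist of $V$ and, for each neighbor $w\ne p$ of $v$, the floor points over $[v,w]$ that $u_w$ misses. This set is compact. By Lemma~\ref{lem:scheme}, it suffices to illuminate $E$ by one direction. Put $u=P-V=(p-v,2)$. We claim that for all $X\in E$ and $n\in N(X)$,
\begin{equation}\label{eq:tight}
\iprod{n}{u}\le0,\qquad\text{with equality only if } n\in N(V).
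\end{equation}

This is clear for $X=V$. Otherwise $X$ lies over a relative interior point $x$ of an edge $[v,w]$ with $w\ne p$. The point $x$ is not pinched, since otherwise $X$ would lie between $V$ and $W$, and $u_w$ would illuminate it. As $X$ is a floor point, it follows that $\iprod{n}{e}\le0$. Let $Y$ be the floor point over $x+p-v\in Q$. Then
\[
\iprod{n}{u}=\iprod{n}{Y-X}+\bigl(2-z(Y)+z(X)\bigr)\iprod{n}{e},
\]
and both terms are nonpositive.

Suppose that both terms vanish. If $\iprod{n}{e}=0$, then $n$ is a normal of $Q$ at $x$, hence at $v$, and so $n\in N(V)$. If $\iprod{n}{e}<0$, then $z(X)=-1$, $z(Y)=1$ and $n\in N(Y)$. In this case the convex function $b\le1$ equals $1$ at a relative interior point of the edge $[v,w]+p-v$, so it equals $1$ on that whole edge. Therefore $n$ is orthogonal to $(w-v,0)$. Since $X-V$ is parallel to this vector, we again get $n\in N(V)$. This proves~\eqref{eq:tight}.

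By~\eqref{eq:tight}, nonzero normals at points of $E$ with sum zero would all lie in $N(V)$, which is impossible. Fact~\ref{fact:basic}(iii) completes the proof.
\end{proof}

\begin{lemma}\label{lem:one}
Let $v$ be a low vertex with at most one high neighbor. Then $v$ is removable, unless it has a high neighbor $p$ and the points of $K$ of height $-1$ over $[v,p]$ form a longest chord.
\end{lemma}

\begin{proof}
Let $E$ be the set of points of height $-1$ over $[v,p]$, or let $E=\{V\}$ if there is no high neighbor. If $E$ is not a longest chord, choose a direction $u_v$ that illuminates it.

Let $w$ be a pinched neighbor. The floor point over $(1-s)v+sw$ is $X=(1-s)V+sW-\sigma e$, where
\[
0\le\sigma=s(1+z(W))-(1+z(X)).
\]
If $w$ is not high, then $1+z(W)<2$, and Lemma~\ref{lem:apex}(i) gives a direction that illuminates all these points with $s>0$. If $w=p$, then by compactness there is a $\delta\in(0,1)$ such that every floor point over $[v,p]$ missed by $u_v$ has $1+z(X)\ge\delta$. These points satisfy $\sigma\le2s-\delta\le2(1-\delta/2)s$, so Lemma~\ref{lem:apex}(i) applies again.
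\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By~\eqref{eq:ineq}, it suffices to show that $c(K)=2^d$ forces $K$ to be an affine cube. So assume that $c(K)=2^d$.

Suppose first that no vertex is pinched. Then every vertex that is not full is removable, so all vertices are full. With a height as the last coordinate, $K$ lies in $Q\times[-1,1]$ and contains all vertices of this box. Hence $K$ equals the box.

Now suppose that some vertex is pinched. By Lemma~\ref{lem:middle}, we can choose the height in Section~\ref{sec:highlow} so that some vertex is high or low. By Lemmas~\ref{lem:two} and~\ref{lem:one}, each low vertex has exactly one high neighbor, and each high vertex has exactly one low neighbor. Moreover, over each edge that joins such a pair, the points of height $-1$ form a longest chord, and so do the points of height $1$.

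Choose such an edge. By a symmetry of $Q$, assume that it runs from the low vertex $0$ to the high vertex $(1,0,\dots,0)$. Write points as $(x_1,x',z)$ with $x'\in\R^{d-2}$. The two longest chords over this edge are parallel, so they have the same length $\lambda$. We have $0<\lambda<1$, because both ends of the edge are pinched. Thus $K$ contains
\[
(0,0,-1),\qquad(\lambda,0,-1),\qquad(1-\lambda,0,1),\qquad(1,0,1).
\]
By Fact~\ref{fact:basic}(iv), there is an affine function $f$ with $0\le f\le1$ on $K$ that takes the values $0$ and $1$ at the first two points. The last two points differ by the same vector, so $f$ takes the values $0$ and $1$ there too. Hence
\[
f=\frac1\lambda\Bigl(x_1-\frac{1-\lambda}{2}(z+1)\Bigr)+\ell(x')
\]
for some linear function $\ell$.

Fix $x'\in[0,1]^{d-2}$, and take any points $X_0=(0,x',z_0)$ and $X_1=(1,x',z_1)$ of $K$. Since $z_1-z_0\le2$,
\[
1\ge f(X_1)-f(X_0)=\frac1\lambda\Bigl(1-\frac{1-\lambda}{2}(z_1-z_0)\Bigr)\ge1 .
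\]
So $z_0=-1$, $z_1=1$ and $f(X_0)=0$. It follows that $\ell=0$, and $K$ lies in the affine cube
\[
\{\,0\le f\le1,\ \ |z|\le1,\ \ x'\in[0,1]^{d-2}\,\}.
\]
It also follows that every edge of $Q$ in direction $x_1$ joins a low vertex to a high one. Each such edge therefore carries two chords of length $\lambda$ as above. Their endpoints are all the vertices of this affine cube, so $K$ equals it.
\end{proof}

\section{Proof of Theorem~\ref{thm:flat}}\label{sec:flat}

Throughout this section, $K\subset\R^3$ satisfies~\eqref{eq:flat}, so $b\le0\le a$. By Theorem~\ref{thm:cube}, we may assume that $D$ is not a parallelogram. Then $c(D)\le3$ by Levi's theorem.

Suppose that $b$ vanishes at an interior point of $D$, and hence on all of $D$. Write $D$ as a union of three compact sets $D_i$ with $D_i+\eta_i\subset\interior(D)$ for suitable vectors $\eta_i$. For small $\varepsilon>0$, the directions $(\eta_i,\varepsilon)$ illuminate the whole floor, and Corollary~\ref{cor:count} gives $c(K)\le6$. The same argument applies to $a$. So we may assume that
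\begin{equation}\label{eq:both}
b<0<a\qquad\text{on }\interior(D).
\end{equation}
In particular, $(\eta,0)$ illuminates $(x,0)$ in $K$ whenever $\eta$ illuminates $x$ in $D$. Let $Z\subseteq\partial D$ be the set of pinched points. This set need not be closed.

\subsection{Cutting sets in the plane}

For $E\subseteq D$, let $\nu(E)$ be the set of unit outer normals of $D$ at points of $E$. It is compact if $E$ is compact. For $x\in\partial D$, the set $\nu(x)$ is a closed arc of length less than $\pi$, possibly a single point. A \emph{corner normal} is a vector in the interior of one of these arcs; the interiors are pairwise disjoint. Let $F(g)$ be the face of $D$ with unit outer normal $g$. It is a segment or a point, and we regard a point as its own endpoint. As $g'$ tends to $g$ from one side, $F(g')$ tends to the endpoint of $F(g)$ on that side.

\begin{lemma}\label{lem:twodir}
Let $E\subseteq D$. Then $c_D(E)\le2$ if some unit vector $g$ satisfies one of the following conditions:
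\begin{enumerate}
\item neither $g$ nor $-g$ lies in $\nu(E)$;
\item $g$ is not in the closure of $\nu(E)$, and $-g$ is not a corner normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a unit vector orthogonal to $g$. In case~(i), each arc $\nu(x)$ with $x\in E$ lies in an open half-circle bounded by $\pm g$, so the directions $\pm h$ illuminate $E$. In case~(ii), each such arc lies in a closed half-circle bounded by $\pm g$, and all of them avoid a fixed neighborhood of $g$. So the directions $\pm h+\varepsilon g$ illuminate $E$ for small $\varepsilon>0$.
\end{proof}

\begin{definition}
A set $L\subseteq\partial D$ is \emph{cutting} if $c_D(R)\le2$ for every compact $R\subseteq D\setminus L$. A point $x\in\partial D$ is \emph{good} if $Z\cup\{x\}$ is cutting. Let $G$ be the set of good points.
\end{definition}

\begin{lemma}\label{lem:good}
The set $G$ is closed. For every $g\in\nu(Z)$, some endpoint of $F(-g)$ is good. In particular, $\nu(Z)\subseteq-\nu(G)$.
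\end{lemma}

\begin{proof}
Let $x$ be a limit of good points $x_k$. A compact set that avoids $Z\cup\{x\}$ also avoids $Z\cup\{x_k\}$ for large $k$. So $x$ is good.

Let $g\in\nu(Z)$. By Observation~\ref{obs:pinched}, some endpoint $y$ of $F(g)$ is pinched. Let $g'$ tend to $g$ from a side for which $F(g')$ tends to $y$. Then $F(-g')$ tends to an endpoint $x$ of $F(-g)$. A compact set that avoids $x$ and $y$ avoids $F(g')\cup F(-g')$ when $g'$ is close to $g$. By Lemma~\ref{lem:twodir}(i), the point $x$ is good.
\end{proof}

\subsection{Three nearly horizontal directions}

The \emph{upper} and \emph{lower half-fibers} over $x$ are $\{x\}\times[0,a(x)]$ and $\{x\}\times[b(x),0]$.

\begin{lemma}\label{lem:seven}
Suppose that three directions illuminate all pinched fibers, the upper half-fibers over a cutting set $L^+$, and the lower half-fibers over a cutting set $L^-$. Then $c(K)\le7$.
\end{lemma}

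\begin{proof}
Let $x\in L^+$ and $x_k\to x$. Every accumulation point of the roof points over the $x_k$ lies in the upper half-fiber over $x$. Since the illuminated set is open, these roof points are illuminated for large $k$. So the compact set $R^+$ of Corollary~\ref{cor:count} avoids $L^+$, and $c_D(R^+)\le2$. Similarly, $c_D(R^-)\le2$.
\end{proof}

Say that planar vectors $\eta_1,\eta_2,\eta_3$ illuminate $Z$ \emph{firmly} if there is a $\delta>0$ with the following property: for each $x\in Z$, some $\eta_i$ satisfies $\iprod{g}{\eta_i}\le-\delta$ for all $g\in\nu(x)$.

\begin{lemma}[Two good points]\label{lem:pair}
Let $x_1$ and $x_2$ be good points whose midpoint lies in $\interior(D)$, and put $\eta=x_2-x_1$. If $\eta$, $-\eta$ and some third vector $\eta'$ illuminate $Z$ firmly, then $c(K)\le7$.
\end{lemma}

\begin{proof}
By~\eqref{eq:both}, $K$ contains two points $(y,\pm\rho)$ with $\rho>0$. Let $(n',n_3)$ be a normal of $K$ at a point $(x,0)$. Then $n'$ is a normal of $D$ at $x$, and $\rho|n_3|\le\|n'\|\operatorname{diam}(D)$. This bound is uniform in $x$. Hence, by firmness, any three directions sufficiently close to $(\eta,0)$, $(-\eta,0)$ and $(\eta',0)$ illuminate all pinched fibers.

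Write $a_i=a(x_i)$ and $b_i=b(x_i)$. After interchanging $x_1$ and $x_2$ if necessary, one of the following two cases occurs.

\emph{Case 1: $a_1<a_2$ and $b_1>b_2$.} The fiber over $x_1$ is not full, and its translate by $(\eta,0)$ lies in $K$. By Fact~\ref{fact:basic}(iv) and~(v), this fiber is illuminated by directions arbitrarily close to $(\eta,0)$. Apply Lemma~\ref{lem:seven} with $L^+=L^-=Z\cup\{x_1\}$.

\emph{Case 2: $a_1\le a_2$ and $b_1\le b_2$.} At the midpoint of $x_1$ and $x_2$ we have $a\ge a_1$ and $b<0$, so $a_1<\tmax$. Likewise $-b_2<\tmax$. Thus neither the upper half-fiber over $x_1$ nor the lower half-fiber over $x_2$ is a longest chord. Their translates by $(\eta,0)$ and $(-\eta,0)$, respectively, lie in $K$. So they are illuminated by directions arbitrarily close to these two vectors. Apply Lemma~\ref{lem:seven} with $L^+=Z\cup\{x_1\}$ and $L^-=Z\cup\{x_2\}$.
\end{proof}

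The next lemma covers, for example, a regular hexagon $D$ with every second vertex pinched.

\begin{lemma}\label{lem:alternate}
If $Z$ is not cutting and $c_D(Z)>2$, then $c(K)\le7$.
\end{lemma}

\begin{proof}
Choose a compact set $R\subseteq D\setminus Z$ with $c_D(R)>2$. By Lemma~\ref{lem:twodir}(i),
\begin{equation}\label{eq:meet}
\text{both $Z$ and $R$ meet $F(g)\cup F(-g)$, for every unit vector $g$.}
\end{equation}
Take a $g$ for which both faces are points. Then exactly one of $\pm g$ lies in $\nu(R)$. So $\nu(R)$ is a nonempty proper closed subset of the circle. Let the open arc $I$ be a component of its complement.

We first show that $I$ and $-I$ are the open normal arcs of two corners. By Lemma~\ref{lem:twodir}(ii) applied to $R$, every vector of $-I$ is a corner normal. By connectedness, $-I$ lies in the interior $J$ of a single arc $\nu(w)$. By~\eqref{eq:meet}, $w\in R$. So the open arc $J$ avoids $\nu(Z)$, and hence also its closure. The same argument, applied to $Z$, shows that $-J$ lies in the interior of an arc $\nu(v)$ with $v\in Z$. This interior contains $I$ and avoids $\nu(R)$, so it equals $I$. Hence $J=-I$.

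Let $g_1$ and $g_2$ be the endpoints of $I$. Each face $F(g_i)$ contains both $v$ and a point of $R$, so it is a nondegenerate segment $[v,x_i]$. We claim that $x_i$ is good. Since $g_i$ is not a corner normal, Lemma~\ref{lem:twodir}(ii) puts $-g_i$ in the closure of $\nu(Z)$. Choose unit vectors $h_k\to g_i$ with $-h_k\in\nu(Z)$. None of them lies in $I$, and each face $F(h_k)$ has a good endpoint by Lemma~\ref{lem:good}. If some $h_k$ equals $g_i$, then this endpoint is $x_i$; it cannot be $v$, because $Z$ is not cutting. Otherwise $F(h_k)$ tends to $x_i$, and $x_i$ is good because $G$ is closed.

Put $\eta=x_2-x_1$. Let $g$ be the unit normal of the segment $[x_1,x_2]$ that points toward the side containing $v$. Then $g\in I$, so $F(g)=\{v\}$ and $F(-g)=\{w\}$. In particular, $[x_1,x_2]$ does not lie in $\partial D$, and its midpoint is interior. For $x\in Z\setminus\{v\}$, the arc $\nu(x)$ lies in one of the two closed arcs complementary to $I\cup(-I)$. The function $\iprod{\cdot}{\eta}$ is negative on one of these compact arcs and positive on the other. So $\eta$, $-\eta$ and any vector that illuminates $v$ illuminate $Z$ firmly. Apply Lemma~\ref{lem:pair}.
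\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Three horizontal directions illuminate all pinched fibers, since $c(D)\le3$. If $Z$ is cutting, then Lemma~\ref{lem:seven} applies with $L^\pm=Z$. So assume that $Z$ is not cutting. By Lemma~\ref{lem:alternate}, we may also assume that $c_D(Z)\le2$.

Suppose that some good point $x$ is not full. Use two horizontal directions for the pinched fibers and one direction for the fiber over $x$. Then Lemma~\ref{lem:seven} applies with $L^\pm=Z\cup\{x\}$. So assume that all good points are full.

Suppose that $\nu(G)$ contains opposite vectors $-g$ and $g$, which are normals at good points $x_1$ and $x_2$, respectively. Choose a nonconstant affine function $f$ that attains its minimum and its maximum on $K$ at the ends of the fiber over $x_1$. The fiber over $x_2$ has the same length, so its ends also attain these two values. The affine map $(x,z)\mapsto(\iprod{g}{x},f(x,z))$ takes $K$ into a rectangle, and it takes these four ends to the four corners. So it maps $K$ onto the rectangle, and Theorem~\ref{thm:cube} applies.

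In the remaining case, the compact set $C=-\nu(G)$ contains no two opposite vectors. It contains $\nu(Z)$ by Lemma~\ref{lem:good}. If $G$ lies in a single face $F(g)$, then $C$ is empty or connected, so it lies in an arc of length less than $\pi$. Then one horizontal direction illuminates all pinched fibers, and Corollary~\ref{cor:count} gives $c(K)\le1+3+3$.

Otherwise there are good points $x_1,x_2$ whose midpoint is interior to $D$. Indeed, if all segments between good points lay in $\partial D$, then $G$ would contain three noncollinear points and $D$ would be their triangle. But two vertices of a triangle have opposite normals.

Put $\eta=x_2-x_1$, and choose a unit vector $g\perp\eta$ with $-g\notin C$. Every component of $C$ is a closed arc of length less than $\pi$. So $g$ lies in an open arc $I$ of length less than $\pi$ whose endpoints are outside $C$. These two endpoints and $-g$ divide $C$ into three compact sets. One of them lies in $I$, and the other two lie in the two open half-circles bounded by $\pm g$. For each $x\in Z$, the connected set $\nu(x)$ lies in one of the three. Hence $\eta$, $-\eta$ and the negative of the midpoint of $I$ illuminate $Z$ firmly. Lemma~\ref{lem:pair} gives $c(K)\le7$.
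\end{proof}

\section{Proof of Theorem~\ref{thm:small}}\label{sec:small}

We measure length in the norm with unit ball $\frac12(K-K)$. The \emph{shadow boundary} in direction $\xi$ consists of the boundary points that neither $\xi$ nor $-\xi$ illuminates.

\begin{theorem}[{\cite[Section~3]{AHZ26}}]\label{thm:ahz}
Let $K\subset\R^3$ be a convex body. Every arc in $\partial K$ of length less than $2$ is illuminated by one direction. If $K$ is not an affine cube, then there is a direction $\xi$, parallel to no segment in $\partial K$, whose shadow boundary is a closed curve of length $L<12$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Suppose that $K$ is not an affine cube, and take $\xi$ from Theorem~\ref{thm:ahz}. It is parallel to no facet, so the shadow boundary is a cycle of edges. Let $m$ be the number of vertices on this cycle. By Fact~\ref{fact:basic}(ii), it suffices to illuminate the vertices of $K$. If $m\ge11$, then six directions illuminate the cycle, and at most one vertex is left.

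Let $m\le10$, and index the vertices of the cycle periodically by the integers. Let $\varphi(i)$ be the least $j>i$ such that the path from $i$ to $j$ has length at least $2$. One direction illuminates the vertices $i,\dots,\varphi(i)-1$. Modulo $m$, the map $\varphi$ has a periodic point. That is, $\varphi^q(i)=i+pm$ for some $i$, some $1\le q\le10$ and some $p\ge1$. Comparing lengths gives $2q\le pL<12p$. Thus $q\le5$ if $p=1$, and $q\le 10\le 5p$ otherwise.

In both cases $\varphi^{5p}(i)\ge i+pm$, so $\varphi^5(j)\ge j+m$ for some $j$. Hence five directions illuminate all vertices of the cycle. The directions $\pm\xi$ illuminate the other vertices.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Suppose that $K\subset\R^3$ is not an affine cube and that $c(K)=8$. By our results, $K$ has no parallelogram projection and no planar shadow, and it has at least thirteen extreme points. By~\cite{Wu26}, it has no five pairwise antipodal points. We have not been able to exclude such a body.

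Each of our methods stops at an identifiable place. In a typical direction, every fiber over $\partial D$ is pinched and the shadow boundary is not planar, so steep directions give no saving. The counting in Section~\ref{sec:small} first fails for a shadow boundary with eleven vertices in which every two consecutive edges have total length at least $2$. Length alone does not rule this out.

The codimension in Theorem~\ref{thm:cube} suggests a further question. Does the conjecture hold for all bodies in $\R^d$ that project onto a $(d-2)$-dimensional affine cube? Every body in $\R^3$ does so, and a positive answer would therefore contain both the theorem of~\cite{AHZ26} and its equality case.

\begin{thebibliography}{WZH22}

\bibitem[AH\v{Z}26]{AHZ26}
D.~Aiger, S.~Har-Peled, and G.~\v{Z}u\v{z}i\'c.
Hadwiger's covering conjecture in three dimensions.
arXiv:2611.32334, 2026.

\bibitem[Bez91]{Bez91}
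K.~Bezdek.
The problem of illumination of the boundary of a convex body by affine subspaces.
\emph{Mathematika}, 38:362--375, 1991.

\bibitem[Bol60]{Bol60}
V.~G. Boltyanski.
The problem of illuminating the boundary of a convex body.
\emph{Izv. Mold. Fil. Akad. Nauk SSSR}, 10(76):77--84, 1960.

\bibitem[Dek00]{Dek00}
B.~V. Dekster.
Each convex body in $E^3$ symmetric about a plane can be illuminated by 8 directions.
\emph{J. Geom.}, 69:37--50, 2000.

\bibitem[GM60]{GM60}
I.~Gohberg and A.~Markus.
A problem on covering of convex figures by similar figures.
\emph{Izv. Mold. Fil. Akad. Nauk SSSR}, 10(76):87--90, 1960.

\bibitem[Gor26]{Gor26}
Y.~Gorodzha.
Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture.
arXiv:2609.23913, 2026.

\bibitem[Had57]{Had57}
H.~Hadwiger.
Ungel\"oste Probleme Nr.~20.
\emph{Elem. Math.}, 12:121, 1957.

\bibitem[Las84]{Las84}
M.~Lassak.
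Solution of Hadwiger's covering problem for centrally symmetric convex bodies in $E^3$.
\emph{J. London Math. Soc.}, 30:501--511, 1984.

\bibitem[Lev55]{Lev55}
F.~W. Levi.
\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns.
\emph{Arch. Math.}, 6:369--370, 1955.

\bibitem[LT20]{LT20}
G.~Livshyts and K.~Tikhomirov.
Cube is a strict local maximizer for the illumination number.
\emph{Discrete Comput. Geom.}, 63:209--228, 2020.

\bibitem[Roc70]{Roc70}
R.~T. Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\bibitem[Wu26]{Wu26}
S.~Wu.
Five antipodal points and the illumination of a three-dimensional convex body.
arXiv:2612.08811, 2026.

\bibitem[WZH22]{WZH22}
S.~Wu, K.~Zhang, and C.~He.
Homothetic covering of convex hulls of compact convex sets.
\emph{Contrib. Discrete Math.}, 17, 2022.

\end{thebibliography}

\end{document}
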